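\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbf A}
\newcommand{\Ae}{\mathbf A^{\%}}
\newcommand{\W}{\mathbf W}
\newcommand{\che}{\chi^{\%}}
\newcommand{\calS}{\mathcal S}
\newcommand{\calM}{\mathcal M}
\newcommand{\calV}{\mathcal V}
\newcommand{\calO}{\mathcal O}
\newcommand{\Rfd}{\mathcal R^{fd}}
\newcommand{\Rld}{\mathcal R^{ld}}
\newcommand{\JJ}{\mathbb J}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\TOP}{\mathrm{TOP}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Tel}{Tel}
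\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trf}{trf}

\title{Higher Whitehead torsion of composite bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19D10, 19J10, 55R10, 55R12}

\begin{document}

\begin{abstract}
We prove that the parametrized excisive characteristic of Dwyer, Weiss and Williams is multiplicative under composition of bundles of compact topological manifolds. This gives a formula for the higher Whitehead torsion of a composite, over any base and with both manifold structures varying. Steimle's description of the geometric assembly map is a special case. The formula contains a bilinear term, which we show to be essential. In families, the Euler characteristic in Steimle's theorem may be replaced by the Becker--Gottlieb transfer over bases of dimension at most two, but not over $S^3$.
\end{abstract}

\maketitle

\section{Introduction}

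Let $p\colon E\to B$ be a fibration with finitely dominated fibers. An $n$-dimensional structure on $p$ is a fiber homotopy equivalence $E'\to E$ whose source is a bundle of compact topological $n$-manifolds over $B$. These structures form a space $\calS_n(p)$, and repeated multiplication by an interval leads to the stable structure space $\calS_\infty(p)$. Let $q\colon B\to C$ be a second such fibration. If $x=(\varphi\colon B'\to B)$ is a structure on $q$ and $y=(E'\to E)$ is a structure on $p$, then $x\cdot y:=(\varphi^*E'\to E)$ is a structure on $qp$. The subject of this paper is the resulting pairing
\begin{equation}\label{eq:pairing}
\calS_m(q)\times\calS_n(p)\to\calS_{m+n}(qp),\qquad 0\le m,n\le\infty .
\end{equation}

Structure spaces are described by algebraic $K$-theory. Consider the fiber sequence of spectra
\[\W(X)\xrightarrow{\ \partial\ }\Ae(X)=X_+\wedge\A(*)\xrightarrow{\ a\ }\A(X),\]
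where $a$ is the assembly map of Waldhausen's $A$-theory, so that $\Omega^\infty\W(X)=\Omega\mathrm{Wh}(X)$. For finitely dominated $F$, let $R(F)$ be the homotopy fiber of $\Omega^\infty a$ over the $A$-theory characteristic $\chi(F)$. We form the section spaces
\[R(p)=\lim_{b\in B}R(E_b),\qquad \bar R(p)=\lim_{b\in B}\Omega^\infty\W(E_b).\]
If the first is non-empty, it is a torsor under the second. The excisive characteristic of Dwyer--Weiss--Williams \cite{DWW} and the vertical tangent bundle define a map
\begin{equation}\label{eq:hoehn}
(\che,T^v)\colon\calS_\infty(p)\to R(p)\times\map(E,B\TOP).
\end{equation}
By a theorem of Hoehn \cite{Ho}, see also \cite[\S\S1, 7]{St}, it is a weak equivalence when $B$ has the homotopy type of a finite complex. If $p$ is itself a manifold bundle, the identity is a structure $1$ with characteristic $\che(p)$, and $\tau=\che-\che(p)$ is Steimle's parametrized Whitehead torsion, with values in $\bar R(p)$.

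Suppose that $p$ is a manifold bundle, that $C$ is a point, and that $B$ is a compact connected manifold. The main theorem of \cite{St} computes the geometric assembly map $\alpha(y)=1\cdot y$ in this case: its torsion is obtained by restricting $\tau(y)$ to one fiber, including that fiber into $E$, and multiplying by the Euler characteristic of $B$. The proof is an induction over the handles of $B$, which is not available when $B$ varies in a family.

We determine the whole pairing \eqref{eq:pairing}, over any $C$. In section \ref{sec:product} we define a product $R(q)\times R(p)\to R(qp)$ using homotopy theory alone.

\begin{thm}\label{thm:main}
Let $E\xrightarrow{p}B\xrightarrow{q}C$ be fibrations with finitely dominated fibers, and let $0\le m,n\le\infty$. As maps on $\calS_m(q)\times\calS_n(p)$,
\[\che(x\cdot y)\simeq\che(x)\cdot\che(y),\qquad T^v(x\cdot y)\simeq p^*T^v(x)\oplus T^v(y).\]
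\end{thm}

Thus \eqref{eq:hoehn} is multiplicative. To express this in terms of torsion, write $e(q)\in\lim_{c}\Omega^\infty\Ae(B_c)$ for the section underlying $\che(q)$. Section \ref{sec:product} also provides a transfer $\che(p)^!\colon\bar R(q)\to\bar R(qp)$ and a cap product
\[\cap\colon\lim_{c\in C}\Omega^\infty\Ae(B_c)\times\bar R(p)\to\bar R(qp),\]
which comes from the action of $\A(*)$ on $\W$.

\begin{thm}\label{thm:torsion}
If $p$ and $q$ are bundles of compact topological manifolds, then
\[\tau(x\cdot y)\simeq\che(p)^!\,\tau(x)+e(q)\cap\tau(y)+\partial\tau(x)\cap\tau(y)\]
as maps $\calS_\infty(q)\times\calS_\infty(p)\to\bar R(qp)$. In particular, the following diagram commutes up to homotopy:
\[\xymatrix@C=5em{
\calS_\infty(p)\ar[d]_\alpha\ar[r]^-{(\tau,T^v)}&\bar R(p)\times\map(E,B\TOP)\ar[d]^{(e(q)\cap-)\times(+p^*T^vB)}\\
\calS_\infty(qp)\ar[r]^-{(\tau,T^v)}&\bar R(qp)\times\map(E,B\TOP).}\]
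\end{thm}

If $C$ is a point and $B$ is connected, then $e(q)\in\pi_0\Ae(B)=\ZZ$ is the Euler characteristic times the class of a point, and the diagram is that of \cite[Theorem 1.2]{St}.

One might hope for a simpler answer. The usual family version of the Euler characteristic is the Becker--Gottlieb transfer $\trf(q)\in\lim_c\Omega^\infty\Sigma^\infty_+B_c$. With $\iota\colon\Sigma^\infty_+X\to\Ae(X)$ the unit, Steimle's theorem suggests the formula
\begin{equation}\label{eq:BG}
\tau\circ\alpha\simeq\iota\trf(q)\cap\tau .
\end{equation}
Also, the last term in Theorem \ref{thm:torsion} has no counterpart in classical simple homotopy theory. Our final result gives the exact range of dimensions in which \eqref{eq:BG} always holds, and shows that the last term is needed.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item[(i)] Formula \eqref{eq:BG} holds for all manifold bundles $p$ if $q$ is smooth, or if $C$ is a finite complex of dimension at most $2$.
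\item[(ii)] It fails for a bundle $q$ of compact topological manifolds over $C=S^3$ and a trivial bundle $p$.
\item[(iii)] The map $(x,y)\mapsto\partial\tau(x)\cap\tau(y)$ need not be nullhomotopic, even if $C$ is a point, $B$ is a sphere and $p$ is trivial.
\end{enumerate}
\end{thm}

It follows from \cite{DWW} that $e(q)$ can differ from $\iota\trf(q)$. The difficulty in (ii) and (iii) is to find a Whitehead spectrum on which such a difference acts non-trivially. We obtain one from the symbol $\{-1,-1,-1,\epsilon\}$, where $\epsilon$ is a unit of norm $-1$ in $\QQ(\sqrt{193})$.

Apart from \cite{St}, the closest earlier results are the following. The behavior of classical Whitehead torsion in a fibration was studied by Anderson \cite{An} and L\"uck \cite{Lu}, and transfers of concordances by Burghelea--Lashof \cite{BL}. Badzioch--Dorabia\l a proved additivity of $\che$ \cite{BD1}, and a composition formula for the smooth Reidemeister torsion of unipotent bundles \cite{BD2}. Other constructions of an excisive characteristic are due to Raptis--Steimle \cite{RS} and to Bartels--Nikolaus (see \cite{Ha}). We work with the original one, because it is the one that appears in \eqref{eq:hoehn}. For the Becker--Gottlieb transfer of general fibrations, the composition law was recently shown to be false \cite{LMN,NS}.

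The characteristic $\chi(p)$ is known to be the $A$-theory transfer of the unit, see \cite[\S3]{Ra}. Our method is to lift this description through the assembly map, by constructing transfers in the controlled model of \cite{DWW}. Transfers in controlled $A$-theory have been used for a different purpose in \cite{ELPUW}.

\subsection*{Organization of the work}
Section \ref{sec:review} recalls the definition of $\che$, and section \ref{sec:product} defines the homotopy theoretic products. The controlled transfers are constructed and identified in section \ref{sec:transfer}. Theorems \ref{thm:main} and \ref{thm:torsion} are proved in section \ref{sec:comp}, and Theorem \ref{thm:sharp} in section \ref{sec:BG}. One appendix contains the point-set facts about control, and a second the arithmetic computation.

\section{Review of the parametrized excisive characteristic}\label{sec:review}

In this section we fix conventions and state what we use from \cite{DWW}. We follow the presentations in \cite[\S2]{BD1} and \cite[\S\S3, 4, 7]{St}.

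Limits, colimits and fibers of spaces and spectra are homotopical, and ``natural'' means homotopy coherently natural. Base spaces are paracompact, locally contractible and of CW homotopy type. For a homotopy functor $G$, we compute $\lim_{b\in B}G(E_b)$ as the limit of $G(E_\rho)$ over the category of singular simplices $\rho\colon\Delta^k\to B$, where $E_\rho=\rho^*E$.

\subsection{Operations in $A$-theory}
The spectrum $\A(X)$ is the $K$-theory of the category $\Rfd(X)$ of homotopy finitely dominated retractive spaces over $X$, or equivalently of compact parametrized spectra over $X$. The class of $X\times S^0$ is $\chi(X)$. Pull-back along a fibration $p\colon E\to B$ with finitely dominated fibers induces a transfer $p^!\colon\A(B)\to\A(E)$. It respects composition, is natural for homotopy cartesian squares, and takes $\chi(B)$ to $\chi(E)$ if $B$ is finitely dominated.

Fiberwise smash product with finite pointed simplicial sets gives a natural pairing $\A(*)\wedge\A(X)\to\A(X)$, which commutes with transfers. It induces pairings on $\Ae$ and on $\W$.

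Let $G$ be a homotopy invariant functor from compact ENRs to spectra, and $Z$ a spectrum. Natural maps $X_+\wedge Z\to G(X)$ are the same as maps $Z\to G(*)$, because $X$ is the colimit of its singular simplices. In particular, the pairing on $\A$ has a contractible space of natural lifts to $\Ae$. So we may construct this lift in any model.

\subsection{The controlled model}\label{sub:model}
Let $X$ be a compact ENR and $\JJ X=X\times[0,\infty)$. Consider retractive spaces $(Y,r)$ and $(Y',r')$ over $\JJ X$. A map $f\colon Y\to Y'$ relative to $\JJ X$ is \emph{controlled} if the distance between $r(y)$ and $r'f(y)$, measured in $X\times[0,\infty]$, tends to zero as these points approach $X\times\{\infty\}$. Controlled homotopies are defined in the same way.

The Waldhausen category $\Rld(\JJ X)$ consists of the retractive spaces which are dominated, up to controlled homotopy, by a proper retractive ENR. Its morphisms are the retractive maps. The weak equivalences are the controlled homotopy equivalences, and the cofibrations are the maps with the controlled homotopy extension property. Push-forward along $X\times\{0\}\subset\JJ X$ is an exact functor
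\[I\colon\Rfd(X)\to\Rld(\JJ X).\]
By \cite[\S\S7--8]{DWW}, the connective cover of the fiber of $K(I)$, with its map to $\A(X)$, is a model for the assembly map $\Ae(X)\to\A(X)$. Fiberwise smash product with finite pointed simplicial sets is defined on both categories and commutes with $I$. It therefore induces the pairing on $\Ae$.

The proper retractive ENRs over $\JJ X$ form a further Waldhausen category $\calV(X)$. Its inclusion into $\Rld(\JJ X)$ is exact, and its $K$-theory is contractible \cite[pp.~51--52]{DWW}. As $I(X\times S^0)$ belongs to $\calV(X)$, one obtains a point
\[\che(X)\in R(X).\]
For a cell-like map $g\colon X'\to X$, the morphism $g\sqcup\id\colon g_*(X'\times S^0)\to X\times S^0$ becomes a weak equivalence in $\calV(X)$. These morphisms make $\che(X)$ natural for cell-like maps.

We need only two more features of $\calV$. Product with a compact ENR $F$ is an exact functor $\calV(*)\to\calV(F)$, and homotopy equivalences over and under $\JJ F$ are weak equivalences in $\calV(F)$. Neither requires an estimate, since the homotopies involved do not move the $F$-coordinate.

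\subsection{Families and stabilization}\label{sub:families}
Let $\calM_n$ be the simplicial set of bundles $M\to\Delta^k$ of compact $n$-manifolds. A simplex of $t\calM_n$ is such a bundle together with a quotient map $M\to M^\theta$ for which $M\to\Delta^k\times M^\theta$ is a homeomorphism. A theorem of McDuff implies that the restriction map
\begin{equation}\label{eq:mcduff}
\lim_{\calM_n}R(M)\to\lim_{t\calM_n}R(M^\theta)
\end{equation}
is an equivalence, the limits being taken over the categories of simplices. Indeed, this holds for $\Omega^\infty\A$ and $\Omega^\infty\Ae$ in place of $R$ by \cite[Theorem 2.5, Corollary 2.7]{DWW}. The points $\che(M^\theta)$ define an element on the right, and so one on the left. This is the universal excisive characteristic.

For a sequence of simplicial sets $Z_0\xrightarrow{s}Z_1\xrightarrow{s}\cdots$, let $\Tel(Z)$ be the category of pairs $(i,\sigma)$ with $\sigma$ a simplex of $Z_i$. A morphism $(j,\sigma')\to(i,\sigma)$, for $j\ge i$, is a morphism of simplices $\sigma'\to s^{j-i}\sigma$. The classifying space of $\Tel(Z)$ is the homotopy colimit of the sequence. For the sequences $\calM$ and $t\calM$, with $s$ the product with $[0,1]$, the projections $M\times[0,1]\to M$ make $M$ and $M^\theta$ into functors on the telescopes. These projections are cell-like, and \eqref{eq:mcduff} stays an equivalence in the limit over $n$. We get an element
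\begin{equation}\label{eq:universal}
\che\in\lim_{\Tel(\calM)}R(M).
\end{equation}
The maps $\che\colon\calS_n(p)\to R(p)$, for $n\le\infty$, are obtained by pulling \eqref{eq:universal} back along the tautological family over $\calS_n(p)\times B$, and applying the given equivalences $E'_b\to E_b$.

\section{The homotopy theoretic product}\label{sec:product}

We now define the operations that appear in the introduction. Let $p\colon E\to B$ be a fibration with finitely dominated fibers and let $y\in R(p)$. For each $b$ we have a point $e(y)_b\in\Omega^\infty\Ae(E_b)$ and a path from its assembly to $\chi(E_b)$. Multiplication by these data gives the left square of
\[\xymatrix@C=4em{
\A(*)\ar[r]^{\cdot\,e(y)_b}\ar@{=}[d]&\Ae(E_b)\ar[r]\ar[d]^a&\Ae(E)\ar[d]^a\\
\A(*)\ar[r]^{\cdot\,\chi(E_b)}&\A(E_b)\ar[r]&\A(E).}\]
Multiplication by $\chi(E_b)$ is the transfer of $E_b\to\{b\}$. So the lower row is naturally the restriction of $p^!$ to $\A(\{b\})$. Taking the colimit over $b\in B$, we obtain a commutative square
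\begin{equation}\label{eq:square}
\vcenter{\xymatrix{\Ae(B)\ar[r]^{y^!}\ar[d]_a&\Ae(E)\ar[d]^a\\ \A(B)\ar[r]^{p^!}&\A(E).}}
\end{equation}
It is natural in $(p,y)$ for homotopy cartesian squares. On vertical fibers it induces maps $\W(B)\to\W(E)$ and, if $B$ is finitely dominated, $R(B)\to R(E)$. We denote these by $y^!$ as well. In the same way, an element $v\in\bar R(p)$ gives maps $\A(*)\to\W(E_b)\to\W(E)$, and hence a map $v^!\colon\Ae(B)\to\W(E)$.

\begin{defn}
Given $q\colon B\to C$, apply these constructions to $E_c\to B_c$ and take the limit over $c\in C$. For $x\in R(q)$ and $e\in\lim_c\Omega^\infty\Ae(B_c)$, put
\[x\cdot y:=y^!(x)\in R(qp),\qquad e\cap v:=v^!(e)\in\bar R(qp).\]
\end{defn}

\begin{lem}\label{lem:affine}
As maps on $R(q)\times\bar R(q)\times R(p)\times\bar R(p)$,
\[(x+u)\cdot(y+v)\simeq x\cdot y+y^!(u)+e(x)\cap v+\partial u\cap v .\]
\end{lem}

\begin{proof}
The space $\map(\Ae(B_c),\W(E_c))$ acts on the lifts of $p^!a$ through $a$. The pairings are compatible with the fiber sequence $\W\to\Ae\to\A$, so the lift $(y+v)^!$ is the translate of $y^!$ by $v^!$. Evaluating at the point underlying $x'\in R(q)$ gives
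\[x'\cdot(y+v)\simeq x'\cdot y+e(x')\cap v.\]
Since \eqref{eq:square} is a square of spectra, $y^!(x+u)\simeq y^!(x)+y^!(u)$. Now take $x'=x+u$, and use that $e(x+u)\simeq e(x)+\partial u$ and that $v^!$ is additive.
\end{proof}

\section{Transfers in the controlled model}\label{sec:transfer}

In this section we realize the square \eqref{eq:square}, for $y=\che(p)$, by pulling back retractive spaces. To handle stabilization, we make the construction natural for a class of maps that contains the projections $M\times[0,1]\to M$.

A map $g\colon P'\to P$ is \emph{shrinkable} if it has a section $s$ such that $sg$ is homotopic to the identity over $P$. Shrinkable maps are closed under composition and pull-back. Between compact ENRs they are cell-like.

\begin{lem}\label{lem:shrink}
If $g$ is shrinkable and $Y$ is a retractive space over $P$, then $g_*g^*Y\to Y$ is a homotopy equivalence over and under $P$.
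\end{lem}

\begin{proof}
The functor $P'\mapsto(P'\times_PY)\cup_{P'}P$ takes homotopies over $P$ to homotopies over and under $P$, and it takes $P$ to $Y$.
\end{proof}

Let $\mathbf T_r$ be the category of towers $X_r\to\dots\to X_0$ of fiber bundles between compact ENRs. The composites in such a tower are again bundles, by local contractibility and the homotopy invariance of bundles. A morphism $f\colon X'\to X$ is a commutative ladder for which all the maps
\[X'_k\to X'_j\times_{X_j}X_k,\qquad j\le k,\]
are shrinkable. In particular its squares are homotopy cartesian.

\begin{prop}\label{prop:transfer}
For $p\colon E\to B$ in $\mathbf T_1$, the transfer $p^!$ lifts through the assembly maps to a map $p^\sharp\colon\Ae(B)\to\Ae(E)$. This lift is natural in $p$, and it commutes naturally with the pairings. There is an equivalence of lifts $(qp)^\sharp\simeq p^\sharp q^\sharp$ which is natural on $\mathbf T_2$.
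\end{prop}

\begin{proof}
Let $\mathcal C(X)$ be either $\Rfd(X)$ or $\Rld(\JJ X)$. A span $X\xleftarrow{\pi}P\xrightarrow{h}X'$ of compact ENRs, with $\pi$ a bundle, defines an exact functor $h_*\pi^*\colon\mathcal C(X)\to\mathcal C(X')$ by Lemma \ref{lem:exact}. By the same lemma, composition of these functors corresponds to fiber product of spans. By Lemma \ref{lem:shrink}, a shrinkable map of spans induces a natural weak equivalence.

For a morphism $f\colon X'\to X$ of $\mathbf T_r$ and $i\le j$, let $\Phi(f,i,j)$ be the functor of the span $X'_i\leftarrow X'_j\to X_j$. Given also $f'\colon X''\to X'$ and $j\le k$, the shrinkable map $X''_k\to X''_j\times_{X'_j}X'_k$ induces a natural weak equivalence
\[\Phi(ff',i,k)\to\Phi(f,j,k)\circ\Phi(f',i,j).\]
These transformations are associative: for three composable morphisms, both composites come from the canonical map into the iterated fiber product. So $(X,j)\mapsto\mathcal C(X_j)$ is a normal oplax functor from $\mathbf T_r\times[r]$ to the $2$-category of Waldhausen categories, exact functors and natural weak equivalences.

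The $K$-theory functor is simplicial with respect to the nerves of the morphism categories. It therefore turns this oplax functor into a homotopy coherent diagram of spectra. The whole construction commutes with $I$ and with smash products, up to the canonical isomorphisms of Lemma \ref{lem:exact}. Passing to the connective fiber of $K(I)$, we get a diagram
\[(X,j)\mapsto\bigl(\Ae(X_j)\to\A(X_j)\bigr)\]
on $\mathbf T_r\times[r]$ which is compatible with the pairings. On $\A$ it consists of the usual push-forwards, transfers and base change maps. The construction is also compatible with omitting a term of the tower. The cases $r=1$ and $r=2$ give the proposition.
\end{proof}

Let $\mathbf T_r^c\subset\mathbf T_r$ be the full subcategory of towers with $X_0$ contractible. Its morphisms consist of homotopy equivalences. For $\pi\colon M\to\Delta$ in $\mathbf T^c_1$, the space $R(\Delta)$ is contractible. So the natural map $\pi^\sharp\colon R(\Delta)\to R(M)$ defines an element
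\[\chi^\sharp\in\lim_{\mathbf T_1^c}R(M).\]
If $p$ is a bundle of compact ENRs over any base, restriction to the singular simplices of the base gives $\chi^\sharp(p)\in R(p)$. This element is natural for pull-backs and for the morphisms of $\mathbf T_1$.

\begin{prop}\label{prop:compare}
The restriction of $\chi^\sharp$ along $\Tel(\calM)\to\mathbf T_1^c$ is homotopic to the universal excisive characteristic \eqref{eq:universal}.
\end{prop}

\begin{proof}
By \eqref{eq:mcduff} it suffices to compare the two elements on $\Tel(t\calM)$. There the quotient maps define a natural transformation
\[(M\to\Delta^k)\longrightarrow(M^\theta\to *)\]
of functors to $\mathbf T^c_1$. So it is enough to identify $\chi^\sharp(F\to *)$ with $\che(F)$, naturally for shrinkable maps of compact ENRs $F$.

The pull-back functor of $F\to *$ is the product with $F$. It is exact on each of the three categories in section \ref{sub:model}, and it sends $S^0$ to $F\times S^0$. Hence the transfer takes $\che(*)\in R(*)$ to $\che(F)$. Let $g\colon F'\to F$ be shrinkable. The transformation $g_*(F'\times Y)\to F\times Y$, which expresses the naturality of the transfer, is a weak equivalence in $\calV(F)$ too, by Lemma \ref{lem:shrink}. For $Y=S^0$ it is $g\sqcup\id$. Thus both elements of the limit are given by the same objects and the same weak equivalences.
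\end{proof}

\begin{prop}\label{prop:local}
The lifts $p^\sharp$ and $\chi^\sharp(p)^!$ of $p^!$ are equivalent, naturally in $p\in\mathbf T_1$.
\end{prop}

\begin{proof}
Let $\rho\colon\Delta^k\to B$ be a singular simplex, with induced bundle $p_\rho$. Let $1_\rho\in\Omega^\infty\Ae(\Delta^k)$ be the essentially unique lift of $\chi(\Delta^k)$. Proposition \ref{prop:transfer} gives a commutative diagram
\[\xymatrix@C=4.5em{
\A(*)\ar[r]^{\cdot\,1_\rho}\ar@{=}[d]&\Ae(\Delta^k)\ar[r]^{\rho_*}\ar[d]^{p_\rho^\sharp}&\Ae(B)\ar[d]^{p^\sharp}\\
\A(*)\ar[r]^{\cdot\,p_\rho^\sharp(1_\rho)}&\Ae(E_\rho)\ar[r]&\Ae(E),}\]
together with a map to the corresponding diagram for $\A$. All of this is natural in the pair $(p,\rho)$. By definition, $p_\rho^\sharp(1_\rho)$, as a lift of $\chi(E_\rho)$, is the value of $\chi^\sharp(p)$ at $\rho$.

Now take the colimit over $\rho$. The upper row becomes the canonical equivalence $B_+\wedge\A(*)\simeq\Ae(B)$. The lower row, with its map to the diagram for $\A$, becomes the square \eqref{eq:square} for $y=\chi^\sharp(p)$. The category of simplices of $B$ is a functor of $p$, so the colimit is still natural in $p$.
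\end{proof}

\section{The composition formula}\label{sec:comp}

The two main theorems are now consequences of the composition law for the controlled transfers.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X_2\xrightarrow{\pi_2}X_1\xrightarrow{\pi_1}X_0$ be an object of $\mathbf T_2^c$. Evaluate the equivalence $(\pi_1\pi_2)^\sharp\simeq\pi_2^\sharp\pi_1^\sharp$ on the contractible space $R(X_0)$, and apply Proposition \ref{prop:local} to $\pi_2$. The result is a path
\begin{equation}\label{eq:tower}
\chi^\sharp(\pi_1\pi_2)\simeq\chi^\sharp(\pi_2)^!\bigl(\chi^\sharp(\pi_1)\bigr)\qquad\text{in }\lim_{\mathbf T_2^c}R(X_2).
\end{equation}

Assume first that $m$ and $n$ are finite. Let $Z$ be the product of the simplicial sets $\calS_m(q)$, $\calS_n(p)$ and $\mathrm{Sing}\,C$. A $k$-simplex of $Z$ provides a manifold bundle $B'\to\Delta^k$, a map $\varphi\colon B'\to B\times\Delta^k$, and a manifold bundle $E'\to B\times\Delta^k$. Sending it to the tower
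\[\varphi^*E'\to B'\to\Delta^k\]
defines a functor from the category of simplices of $Z$ to $\mathbf T_2^c$. Pull back \eqref{eq:tower} along this functor and apply the structure maps to $E$. This gives a homotopy between two maps $\calS_m(q)\times\calS_n(p)\to R(qp)$.

By Proposition \ref{prop:compare}, the first map is $\che(x\cdot y)$. By the same proposition, $\chi^\sharp(\pi_1)$ becomes $\che(x)$, and $\chi^\sharp(\pi_2)$ becomes the pull-back of $\che(y)$ along $\varphi$. The naturality of \eqref{eq:square} then identifies the second map with $\che(x)\cdot\che(y)$.

If $m$ or $n$ is infinite, replace $Z$ by the sequence obtained by stabilizing the corresponding factor, or both factors at once. The projections that omit the intervals are morphisms of $\mathbf T^c_2$. For both factors, for instance, they are
\[\bigl(X_2\times[0,1]^2\to X_1\times[0,1]\to X_0\bigr)\longrightarrow(X_2\to X_1\to X_0).\]
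So our functor extends to $\Tel(Z)$. Proposition \ref{prop:compare} holds on the telescope, and the same argument gives a homotopy on the stable structure spaces.

For the tangent bundles we argue as in \cite[\S8]{St}. Replace the manifold bundles in a tower $X_2\to X_1\to X_0$ by their fiberwise interiors. The vertical tangent microbundle of $\pi_1\pi_2$ is the germ of $X_2\times_{X_0}X_2$ at the diagonal. Consider the fiber bundle
\[X_2\times_{X_0}X_2\to X_2\times_{X_0}X_1.\]
Its base contains a Euclidean bundle $V\to X_2$ representing $\pi_2^*T^v(\pi_1)$, by the Kister--Mazur theorem. Its restriction to the zero section of $V$ is $X_2\times_{X_1}X_2$, which represents $T^v(\pi_2)$. By homotopy invariance, the bundle over $V$ is isomorphic to the pull-back of this restriction, and the isomorphisms that are the identity over the zero section form a contractible space. Each of them gives
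\[T^v(\pi_1\pi_2)\cong\pi_2^*T^v(\pi_1)\oplus T^v(\pi_2).\]
A choice for one tower induces choices for its restrictions and its stabilizations. Hence these isomorphisms can be chosen coherently over $Z$ or $\Tel(Z)$, which proves the second formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
We have $\che(x)=\che(q)+\tau(x)$ and $\che(y)=\che(p)+\tau(y)$. Expand their product by Lemma \ref{lem:affine}. By Theorem \ref{thm:main} the product is $\che(x\cdot y)$, and the constant term $\che(q)\cdot\che(p)$ is $\che(1\cdot1)=\che(qp)$. Subtracting this term gives the formula. The diagram is the case $x=1$.
\end{proof}

\begin{rem}
The last term of the formula factors through the smash product of the two structure spaces. So it vanishes on the homotopy groups $\pi_k$, $k\ge1$, based at $(1,1)$. If $C$ is a point it also vanishes on $\pi_0$, because $a$ is injective on $\pi_0$. This is why the classical theory does not see it.
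\end{rem}

\section{Relation to the Becker--Gottlieb transfer}\label{sec:BG}

This section contains the proof of Theorem \ref{thm:sharp}. We use the following known results.

\begin{enumerate}
\item[(a)] The map $a\iota$ has a natural retraction $\Tr\colon\A(X)\to\Sigma^\infty_+X$, which induces isomorphisms $\colim_n\pi_{n+j}\tilde\A(S^n)\cong\pi_j^s$ \cite{Wa}. The cofiber $\mathrm{Wh}^{\mathrm{Diff}}(*)$ of the unit of $\A(*)$ is $2$-connected, see \cite{Ro}.
\item[(b)] For a bundle $q$ of compact smooth manifolds, $e(q)\simeq\iota\trf(q)$ \cite[Part I]{DWW}. Over a finite complex, a fibration $q$ with finitely dominated fibers is equivalent to a bundle of compact topological manifolds if the section $\chi(q)$ lifts through $a$. It is equivalent to a smooth bundle if $\chi(q)$ lifts through $a\iota$ \cite[Part III]{DWW}.
\item[(c)] For a fibration $q\colon B\to C$ with finitely dominated fibers, $\Tr\chi(q)$ and $\trf(q)$ define homotopic maps $C\to\Omega^\infty\Sigma^\infty_+B$ \cite[Corollary 1.3]{LM}.
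\item[(d)] Let $\theta\in\pi_3\A(*)$ be the image of $\eta^2\in\pi_2^s=\pi_3BSG$ under $BSG\to\Omega^\infty\A(*)$. Then $\Tr\theta=\eta^3$ \cite{BW}.
\end{enumerate}

Put
\[\xi=\theta-\iota(\eta^3)\in\pi_3\A(*).\]
Then $\Tr\xi=0$. The linearization of $\theta$ is zero, since $BSG\to B\mathrm{GL}_1(\ZZ)$ is trivial. So $\xi$ has image $\eta^3$ in $K_3(\ZZ)$.

\begin{prop}\label{prop:action}
For every $r\ge0$ there are a closed manifold $F$ and a class $v\in\pi_r(\W(F);\ZZ/16)$ such that $\xi v\ne0$.
\end{prop}

\begin{proof}
Let $\ell=193$, let $\zeta$ be a primitive $\ell$-th root of unity, and let $\calO$ be the ring of integers of $k=\QQ(\sqrt\ell)\subset\QQ(\zeta)$. The unit
\[\epsilon=1764132+126985\sqrt{193}\]
has norm $-1$. By Proposition \ref{prop:symbol}, $\eta^3\epsilon\ne0$ in $K_4(\calO;\ZZ/16)$.

We first lift $\epsilon$ to a group ring. Let $H=\mathrm{Gal}(\QQ(\zeta)/k)$ and $G=\langle\zeta\rangle\rtimes H$, and let $\Lambda=\ZZ[\zeta]\rtimes H$ be the skew group ring. There is a Milnor square
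\[\xymatrix{\ZZ G\ar[r]\ar[d]&\Lambda\ar[d]\\ \ZZ H\ar[r]&\FF_\ell H.}\]
Since $-\zeta$ has trace $1$ over $\QQ$, the trace $\ZZ[\zeta]\to\calO$ is onto: its image is a Galois invariant ideal, and it contains two conjugates with sum $1$. If $c$ has trace $1$, then $1\mapsto(\sum_{h\in H}h)c$ splits the surjection from $\Lambda$ to $P:=\ZZ[\zeta]$. So $P$ is a projective $\Lambda$-module, and multiplication by $\epsilon$ defines a class $[P,\epsilon]\in K_1(\Lambda)$.

The image of this class in $K_1(\FF_\ell H)$ is $[\FF_\ell,\bar\epsilon]$, where $\bar\epsilon$ is the residue of $\epsilon$ modulo $\sqrt\ell$. We have $\bar\epsilon^2=-1$. The sixteenth powers in $\FF_\ell^\times\cong\ZZ/192$ form the subgroup of order $12$, so $\bar\epsilon$ is one of them. Therefore the mod $16$ reduction of $[P,\epsilon]$ lifts to the relative $K$-theory of $\Lambda\to\FF_\ell H$.

The relative $K$-theory of $\ZZ G\to\ZZ H$ maps to that of $\Lambda\to\FF_\ell H$ bijectively on $\pi_0$ and surjectively on $\pi_1$ \cite[II.2, III.2]{We}. It is thus surjective on $\pi_1(-;\ZZ/16)$. We obtain a class $v_0\in K_1(\ZZ G;\ZZ/16)$ which maps to $[P,\epsilon]$ over $\Lambda$ and to zero over $\ZZ H$.

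The homomorphisms $\ZZ G\to\Lambda\to\mathrm{End}_{\calO}(P)$ and Morita equivalence give a map $\lambda\colon K(\ZZ G)\to K(\calO)$. The class $[P,\epsilon]$ goes to $\epsilon$, because $\Lambda\otimes\QQ=\mathrm{End}_k(P\otimes\QQ)$ and $K_1(\calO)=\calO^\times$ injects into $K_1(k)$. Let $\phi$ be the idempotent $G\to H\to G$, and put $\delta=\lambda\circ(1-\phi_*)$. Then $\delta(v_0)$ is the reduction of $\epsilon$.

Choose a closed connected manifold $F_0$ with fundamental group $G$, and let $F=T^r\times F_0$. Linearization $\A(F_0)\to K(\ZZ G)$ is $2$-connected, so $v_0$ lifts to $\A(F_0)$. Its product with the stable top class of the torus is an element
\[v_1\in\pi_{r+1}(\A(F);\ZZ/16).\]
Linearization and the formula for $\delta$ define a map $\delta_r\colon\A(F)\to K(\calO[\ZZ^r])$. On homotopy groups it is linear over $\pi_*\A(*)$, which acts on the target through $K_*(\ZZ)$. Hence
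\[\delta_r(\xi v_1)=\pm[T^r]\times\eta^3\epsilon.\]
This is non-zero, since $T^r_+\wedge K(\calO)\to K(\calO[\ZZ^r])$ is an equivalence for the regular ring $\calO$.

On the other hand, $\delta_r$ vanishes on the image of $a$ in mod $16$ homotopy. Indeed, the linearized assembly map factors through $(T^r\times BG)_+\wedge K(\ZZ)$. As $\ell$ is odd, $\phi$ induces an idempotent automorphism, and so the identity, on the mod $16$ homotopy of this spectrum. Thus $\xi v_1$ is not in the image of $a$. The image $v$ of $v_1$ under the boundary map to $\pi_r(\W(F);\ZZ/16)$ therefore satisfies $\xi v\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) By Theorem \ref{thm:torsion} it suffices to show that $e(q)\simeq\iota\trf(q)$. For smooth $q$ this is (b). Let $\dim C\le2$. The cofiber of $\iota$ is $2$-connected by (a), so $e(q)\simeq\iota s$ for some section $s$. By (b), $q$ is fiber homotopy equivalent to a smooth bundle. Both $\chi(q)$ and $\trf(q)$ are fiber homotopy invariants, so
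\[a\iota s\simeq\chi(q)\simeq a\iota\trf(q).\]
Applying $\Tr$ gives $s\simeq\trf(q)$.

For the other two parts, let $N=S^2\cup_{16}e^3$ be the Moore space. An essential map from $S^j\wedge N$ to an infinite loop space stays essential on $S^j\times N$, because the smash product is a stable retract of the product.

(ii) Let $n$ be large and even. Consider the fibration over $S^3$ with fiber $S^n$, equipped with a section, which is classified by $\eta^2$. The assembly map of $S^n$ is highly connected. So by (b) this fibration is equivalent to a bundle $q\colon B\to S^3$ of compact topological manifolds. Collapsing the fibers to a point takes $e(q)$ to the class
\[(2,\theta)\in[S^3,\Omega^\infty\A(*)]=\pi_0\A(*)\oplus\pi_3\A(*).\]
By (c) and (d), it takes $\iota\trf(q)$ to $(2,\iota\eta^3)$. The difference is $\xi$.

Take $F$ and $v$ from Proposition \ref{prop:action} with $r=3$, and let $p$ be the projection $B\times F\to B$. By Hoehn's theorem, $v\colon N\to\Omega^\infty\W(F)$ is the torsion of a map $N\to\calS_\infty(F)$. Its product with $B$ is a map $y\colon N\to\calS_\infty(p)$, whose torsion is constant along $B$ with value $v$. Evaluate the two sides of \eqref{eq:BG} on $y$, and project each $B_c\times F$ to $F$. By Theorem \ref{thm:torsion}, their difference is adjoint to
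\[S^3\times N\to S^3\wedge N\xrightarrow{\ \xi v\ }\Omega^\infty\W(F).\]
This map is essential.

(iii) The classes $a([S^n]\wedge\xi)\in\pi_{n+3}\tilde\A(S^n)$ are compatible with stabilization and have trace zero. By (a) they vanish for large $n$. Fix such an $n$, and choose $u\in\pi_{n+3}\W(S^n)$ with $\partial u=[S^n]\wedge\xi$.

Take $F$ and $v$ from Proposition \ref{prop:action} with $r=n+3$, and let $p$ be the projection $S^n\times F\to S^n$. We regard $v$ as a map
\[N\to\Omega^n\Omega^\infty\W(F)\subset\map(S^n,\Omega^\infty\W(F))=\bar R(p).\]
By Hoehn's theorem, $u$ and $v$ are the torsions of maps $S^{n+3}\to\calS_\infty(S^n)$ and $N\to\calS_\infty(p)$. After projection to $F$, the cap product $\partial u\cap v$ is, by its definition, the map
\[S^{n+3}\times N\to S^{n+3}\wedge N\xrightarrow{\ \pm\xi v\ }\Omega^\infty\W(F).\]
It is essential as well.
\end{proof}

\begin{rem}
The family of structures on $S^n$ used in (iii) is a fiber homotopy trivial manifold bundle $q$ over $S^{n+3}$, with $e(q)=e(S^n)+\partial u$. So the operation $e(q)\cap-$, which describes the geometric assembly map, is not determined by the fiber homotopy type of $q$.
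\end{rem}

\appendix

\section{Pull-back and control}

Here we check that the categories of section \ref{sub:model} admit pull-back along bundles.

\begin{lem}\label{lem:exact}
Let $p\colon E\to B$ be a fiber bundle between compact ENRs. Pull-back defines exact functors
\[p^*\colon\Rfd(B)\to\Rfd(E),\qquad p^*\colon\Rld(\JJ B)\to\Rld(\JJ E).\]
Up to canonical isomorphism, they commute with $I$, with smash product with finite pointed simplicial sets, and with push-forward in cartesian squares.
\end{lem}

\begin{proof}
Locally over $B$, the functor $p^*$ is the product with a compact ENR. So it preserves pushouts and proper retractive ENRs. The statement on pushouts also gives the last sentence of the lemma. We prove the remaining assertions for $\Rld$. For $\Rfd$ the proof is the same, without the estimates.

The bundle $E\times[0,\infty]\to B\times[0,\infty]$ has a metric base, so it has a regular lifting function. This provides maps $T_\omega$ from the fiber over $\omega(0)$ to the fiber over $\omega(1)$, which depend continuously on the path $\omega$ and are the identity for constant $\omega$. By compactness, the distance from $z$ to $T_\omega z$ tends to zero uniformly with the diameter of $\omega$. Write $\omega^s(t)=\omega(st)$, and $\bar\omega$ for the reversed path.

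Let $H$ be a controlled homotopy of maps $Y\to Y'$, and let $\omega_y=r'H(y,-)$. If $(y,z)\mapsto(H_0y,h(y,z))$ is a controlled map $p^*Y\to p^*Y'$, then
\begin{equation}\label{eq:lift}
\tilde H_s(y,z)=\bigl(H_sy,\,T_{\omega_y^s}h(y,z)\bigr)
\end{equation}
is a controlled homotopy. It covers $H$, and it is stationary wherever $H$ is.

\emph{Cofibrations.} The controlled homotopy extension property of $Y\to Y'$ amounts to a controlled retraction of $Y'\times[0,1]$ onto the mapping cylinder. Lift its $Y'$-component by \eqref{eq:lift}, starting at the identity, and keep its $[0,1]$-component. The result is a controlled retraction for $p^*Y\to p^*Y'$.

\emph{Domination.} Let $f\colon Y\to Y'$ be retractive, and let $H$ be a controlled homotopy from $\id_{Y'}$ to a map $fg$. Lift $H$, starting at the identity. Since $p^*Y=Y\times_{Y'}p^*Y'$, we have $\tilde H_1=p^*f\circ\tilde g$ for a controlled map $\tilde g$ covering $g$. Thus $p^*f$ has a controlled right homotopy inverse. Now let $d\colon Y\to Y'$ be a controlled domination by a proper retractive ENR. We may replace the retraction of $Y$ by $r'd$, which is still proper. Then $d$ is retractive, and so $p^*Y$ dominates $p^*Y'$.

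\emph{Weak equivalences.} With $f$, $g$ and $H$ as above, suppose that $K$ is a controlled homotopy from $gf$ to $\id_Y$. Lifting $K$ deforms $\tilde g\circ p^*f$ to the map
\[(y,z)\mapsto(y,T_\kappa T_\omega z),\qquad\omega=r'H(fy,-),\quad\kappa=rK(y,-).\]
This map has the controlled left homotopy inverse $(y,z)\mapsto(y,T_{\bar\omega}T_{\bar\kappa}z)$. The homotopies are given by $T_{\overline{\kappa^s}}T_{\kappa^s}$ and $T_{\overline{\omega^s}}T_{\omega^s}$. So $p^*f$ has controlled homotopy inverses on both sides.
\end{proof}

\section{A symbol in $K_4$ of a real quadratic field}

Let $k=\QQ(\sqrt{193})$, with ring of integers $\calO$, and let $\epsilon\in\calO^\times$ have norm $-1$. This appendix supplies the arithmetic input for Proposition \ref{prop:action}. The relation between real places and the image of Milnor's $K_4$ in Quillen's $K_4$ is familiar from the work of Rognes--Weibel \cite{RW}, see also \cite[VI.9]{We}. All cohomology below is \'etale cohomology.

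\begin{lem}\label{lem:signs}
Let $z\in H^1(\calO[\frac12];\mu_{16}^{\otimes3})$. Its reduction $\bar z\in H^1(k;\ZZ/2)=k^\times/k^{\times2}$ has the same sign at the two real places of $k$.
\end{lem}

\begin{proof}
Let $\kappa$ be the cyclotomic character modulo $16$. Then $\kappa^2=1+8\psi$, where $\psi\in H^1(k;\ZZ/2)$ is the class of $2$. Represent $z$ by a cocycle for the action $\kappa^3$ on $\ZZ/16$. Its coboundary for the action $\kappa$ is
\[z(g)+\kappa(g)z(h)-z(gh)=(\kappa(g)-\kappa^3(g))z(h)=8\,\psi(g)\bar z(h).\]
So $\psi\cup\bar z$ lies in the kernel of $H^2(k;\mu_2)\to H^2(k;\mu_{16})$. This map is an inclusion of subgroups of the Brauer group. Hence the Hilbert symbols $(\bar z,2)_v$ are trivial at all places $v$.

Now let $w=-(15+\sqrt{193})$. It is totally negative and has norm $32$. At an odd finite place, $w$ is a unit and $\bar z$ is unramified, so $(\bar z,w)_v=1$.

The prime $2$ splits in $k$, and $193$ has a square root $s\in\ZZ_2$ with $s\equiv1\pmod{32}$. At one dyadic place $w=s-15$. There $w/2\equiv1\pmod 8$, so $w$ is twice a square. At the other dyadic place $w=32/(s-15)$, which is a square. By the first paragraph, $(\bar z,w)_v=1$ at both.

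At a real place, $(\bar z,w)_v$ is the sign of $\bar z$. Hilbert reciprocity shows that the product of the two signs is $1$.
\end{proof}

\begin{prop}\label{prop:symbol}
The element $\eta^3\epsilon=\{-1,-1,-1,\epsilon\}$ is non-zero in $K_4(\calO;\ZZ/16)$.
\end{prop}

\begin{proof}
Let $S$ be $\calO[\frac12]$ or $\RR$. By the rigidity theorems of Gabber and Suslin, the \'etale homotopy sheaves of connective mod $16$ $K$-theory are $\mu_{16}^{\otimes i}$ in degree $2i\ge0$, and zero otherwise. The Postnikov tower of this sheaf gives the natural and multiplicative descent spectral sequence
\[E_2^{s,2i}=H^s(S;\mu_{16}^{\otimes i}),\qquad d_r\colon E_r^{s,t}\to E_r^{s+r,t+r-1},\]
see \cite{DF,Th}. A unit of $S$, as an element of $K_1$, is represented by its Kummer class in $E_2^{1,2}$. We only use the finite part $t\le8$ of the tower, so no question of convergence arises.

Our element is represented by $c=(-1)^3\cup(\epsilon)\in E_2^{4,8}$. Suppose that it vanishes. Then $c$ is a boundary. The only differential that can reach $E^{4,8}$ is $d_3$, so
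\[c=d_3z\qquad\text{for some }z\in H^1(\calO[\tfrac12];\mu_{16}^{\otimes3}).\]
Complex conjugation acts on $\mu_{16}^{\otimes3}$ by $-1$. Hence reduction $H^1(\RR;\mu_{16}^{\otimes3})\to H^1(\RR;\ZZ/2)$ is an isomorphism. By Lemma \ref{lem:signs}, $z$ has the same image under the two embeddings $\calO[\frac12]\to\RR$. By naturality, so does $c$.

But $\epsilon$ is positive under one embedding, where $c$ maps to zero. It is negative under the other, where $c$ reduces to the generator of $H^4(\RR;\ZZ/2)$. This is a contradiction.
\end{proof}

\end{document}
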